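\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\vol}{\mathop{\rm vol}\nolimits}
\newcommand{\lct}{\mathop{\rm lct}\nolimits}
\newcommand{\mult}{\mathop{\rm mult}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\Sing}{\mathop{\rm Sing}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\begin{center}
\large \bf Birationally rigid complete intersections \\
with arbitrary singularities of large volume
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.3cm}

\begin{quote}\small
We prove that a Fano complete intersection $V$ of index 1, codimension
$k$ and dimension $M\geqslant 30k$ with isolated singularities is
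birationally superrigid and K-stable if the normalized volumes of its
singular points are at least $5^M\deg V$. Nothing is assumed about the
type of the singularities, and $V$ need not be general. The constant 5
cannot be replaced by a number less than 2. For hypersurfaces it is
enough that the Milnor numbers do not exceed $(M-7)^M$, whereas one
point with Milnor number $(M-2)^{M+1}$ can destroy superrigidity. For
ordinary singular points and $M\geqslant 60k$ we obtain the optimal
condition: the discrepancy of the blow up must be at least 2.
Non-isolated singularities are treated as well.

Bibliography: 19 titles.
\end{quote}

\noindent 14E05, 14E07, 14J45, 14B05

\section*{Introduction}

{\bf 0.1. Statement of the main results.} Which singularities can a Fano
complete intersection of index 1 acquire while remaining birationally
superrigid? We give a numerical sufficient condition that applies to
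singularities of any type and has the right exponential order of
growth.\vspace{0.1cm}

Throughout, $k\geqslant 1$, $\PP=\PP^{M+k}$ is the complex projective
space and
$$
V=\{f_1=\dots=f_k=0\}\subset\PP
$$
is a normal complete intersection of dimension $M$, where the degrees
$d_i=\deg f_i\geqslant 2$ satisfy $d_1+\dots+d_k=M+k$. Thus $K_V=-H$,
where $H$ is the hyperplane class. We write $d=d_1\cdots d_k=\deg V$.
The {\it normalized volume} \cite{Li,Liu} of a log terminal point
$o\in V$ is
$$
\hvol(o)=\inf_{\fa}\ \lct_o(\fa)^M e(\fa).
$$
Here $\fa$ runs through the ideals of $\OO_{o,V}$ primary to the maximal
ideal $\fm=\fm_o$, and $\lct_o$ and $e$ are the log canonical threshold
and the Samuel multiplicity. If $o$ is not log terminal, then
$\hvol(o)=0$. At a non-singular point $\hvol(o)=M^M$.\vspace{0.1cm}

{\bf Theorem 0.1.} {\it Let $\sigma\geqslant 0$ be an integer with
$\dim\Sing V\leqslant\sigma$, and let $M\geqslant 30k+15\sigma$. Assume
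that
$$
\hvol(o)\geqslant\Bigl(5+\frac52\sigma\Bigr)^Md
$$
for every $o\in\Sing V$. Then $V$ is a factorial Fano variety with
terminal singularities, and it is birationally superrigid and
K-stable.}\vspace{0.1cm}

For isolated singularities the assumption can be checked by classical
invariants. Let $\Jac\subset\OO_{o,V}$ be the ideal generated by the
$k\times k$ minors of the Jacobian matrix, and $\overline{\Jac}$ its
integral closure.\vspace{0.1cm}

{\bf Theorem 0.2.} {\it Let $V$ have isolated singularities and
$M\geqslant 30k$. Assume that every singular point $o$ satisfies one of
the following conditions:

{\rm (i)} $e(\Jac)\leqslant(M-6)^M$;

{\rm (ii)} $\fm^{M-6}\subset\overline{\Jac}$;

{\rm (iii)} $k=1$ and the Milnor number $\mu(o)$ is at most $(M-7)^M$.

\noindent Then the conclusion of Theorem 0.1 holds.}\vspace{0.1cm}

For comparison, the sum of all Milnor numbers of a hypersurface of degree
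$M+1$ in $\PP^{M+1}$ with isolated singularities is at most $M^{M+1}$,
the value attained by a cone.\vspace{0.3cm}

{\bf 0.2. Ordinary points of high multiplicity.} Take affine coordinates
$z_1,\dots,z_{M+k}$ centred at a point $o\in V$ and expand the equations
into homogeneous components:
$$
f_i=q_{i,\xi_i}+\dots+q_{i,d_i},\qquad q_{i,\xi_i}\neq0.
$$
We call $o$ {\it ordinary} if, for some choice of the equations $f_i$,
the initial forms $q_{i,\xi_i}$ define a non-singular subscheme
$Q\subset\PP^{M+k-1}$ of codimension $k$. Then $Q$ is the exceptional
divisor of the blow up of $o$, and its log discrepancy is
$$
a(o)=\sum_{i=1}^k(d_i-\xi_i).
$$

{\bf Theorem 0.3.} {\it Let $M\geqslant 60k$. Assume that every singular
point $o\in V$ is ordinary and has $a(o)\geqslant 3$. Then the conclusion
of Theorem 0.1 holds.}\vspace{0.1cm}

{\bf Remark 0.1.} One classical example shows the limits of all three
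theorems. A general hypersurface
$$
\{q_{M-1}+q_M+q_{M+1}=0\}\subset\PP^{M+1}
$$
has a single singular point $o$, which is ordinary with $a(o)=2$. The
projection from $o$ has degree 2 and its Galois involution is not
biregular, so the hypersurface is not birationally superrigid. Here
$d=M+1$, $\mu(o)=(M-2)^{M+1}$, and $\hvol(o)\geqslant 2^M$ by Proposition
2.1 below. Therefore:
\begin{itemize}
\item the bound $a(o)\geqslant3$ in Theorem 0.3 is optimal;
\item the bound in Theorem 0.2 (iii) is optimal up to a factor $O(M)$;
\item for $\sigma=0$ the constant 5 in Theorem 0.1 cannot be replaced by a
constant less than 2.
\end{itemize}
Theorem 1.1 below lowers the constant 5 to $4+o(1)$ as $M/k\to\infty$. We
do not know whether $2+o(1)$ suffices for superrigidity; it does suffice
for K-stability.\vspace{0.3cm}

{\bf 0.3. Birational superrigidity and K-stability.} By a {\it valuation}
we mean $v=\ord_E$, where $E$ is a prime divisor over $V$. Its log
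discrepancy is denoted by $A(v)$. A {\it boundary} is an expression
$\Gamma=\frac1n\Sigma$, where $n\geqslant1$ and $\Sigma\subset|nH|$ is a
non-empty linear system, possibly a single divisor. If $\fb$ is the base
ideal of $\Sigma$, we set $v(\Gamma)=v(\fb)/n$. The boundary is
{\it mobile} if $\Sigma$ has no fixed components.\vspace{0.1cm}

Let $V$ be factorial and log terminal with
$\mathop{\rm Pic}V={\mathbb Z}H$. We use two criteria.
\begin{itemize}
\item If $V$ is terminal and $v(\Gamma)\leqslant A(v)-1$ for all $v$ and
all mobile $\Gamma$, then $V$ is birationally superrigid
\cite[Chapter 2]{Pukh13}. A valuation violating this inequality is a
{\it maximal singularity} of $\Gamma$.
\item Suppose that $v(\Gamma)\leqslant A(v)$ for all $v$ and all mobile
$\Gamma$, and that the supremum of $v(\Gamma)/A(v)$ over all $v$ and all
boundaries is less than 2. Then $V$ is K-stable \cite[Theorem 1.2]{SZ}.
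\end{itemize}
The usual consequences of superrigidity \cite[Chapter 2]{Pukh13} give the
following.\vspace{0.1cm}

{\bf Corollary 0.1.} {\it Under the assumptions of any of Theorems
0.1--0.3, every birational map from $V$ to the total space of a Mori fibre
space is an isomorphism. In particular, $V$ is not rational and
$\mathop{\rm Bir}V=\mathop{\rm Aut}V$.}\vspace{0.3cm}

{\bf 0.4. The structure of the proof.} In Section 1 we prove Theorem 0.1.
Set
$$
\kappa(o)=\bigl(\hvol(o)/d\bigr)^{1/M}.
$$
The main tool is the following estimate. If the pair $(V,c\Gamma)$ is log
canonical outside a set of dimension at most $t<\kappa(o)$, then
$$
\lct_o(\Gamma)\geqslant c\,\frac{\kappa(o)-t}{\kappa(o)+c}.
$$
We apply it twice. For a mobile boundary the known multiplicity bounds
allow us to start with $c=2$ and $t=2k+\sigma$. At non-singular points
$\kappa$ is of order $M$, so a small decrease of $c$ makes the pair log
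canonical on the whole non-singular part of $V$. We then apply the
estimate at the singular points, with $t=\sigma$. In this way we never
restrict the pair to a linear section through a singular point. This
matters when the multiplicity is high, since such a section soon ceases to
be log terminal.\vspace{0.1cm}

In Section 2 we estimate the normalized volume by means of the Jacobian
ideal and deduce Theorem 0.2. In Section 3 we prove Theorem 0.3. The
estimates of Sections 1 and 2 leave three possible types of maximal
singularities. Two of them are excluded by a vanishing theorem for the
projection from the singular point, and the third by hypertangent
divisors.\vspace{0.3cm}

{\bf 0.5. Historical remarks.} The method of maximal singularities
originates in \cite{IM}. Superrigidity of all non-singular hypersurfaces
of index 1 and dimension at least 3 was established by de Fernex
\cite{dF13}, and that of all non-singular complete intersections of index
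1 with $M\geqslant10k$ by Zhuang \cite{Zh}.\vspace{0.1cm}

Our starting point is Pukhlikov's paper \cite{Pukh17}, which extends his
result on hypersurfaces \cite{Pukh02a}. He proves superrigidity of a
{\it general} complete intersection with one ordinary point $o$, assuming
among other things that $a(o)\geqslant 2l+3$, where
$l=\sharp\{i\,|\,\xi_i\geqslant2\}$. Theorem 0.3 removes the generality
assumption, allows any number of points and reaches $a(o)=3$. On the other
hand, the range of dimensions $M\geqslant2k+1$ in \cite{Pukh17} is wider
than ours.\vspace{0.1cm}

Without generality assumptions, de Fernex \cite{dF17} treated singular
hypersurfaces by means of the Jacobian ideal and Mather discrepancies. His
theorem covers isolated singularities with Tjurina numbers up to about
$2\sqrt M$. Suzuki \cite{Su} extended it to certain complete
intersections. The work closest to ours is that of Liu and Zhuang
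\cite{LZ}. They prove superrigidity and K-stability for hypersurfaces of
dimension $M\geqslant250$ with ordinary points such that $a(o)\geqslant6$,
and for complete intersections with ordinary points such that
$a(o)\geqslant4k+2$, when $M$ is sufficiently large in terms of $k$. They
also give a criterion for arbitrary singularities, in terms of colengths of
ideals on linear sections of codimension $2k+\sigma$, and they brought
normalized volumes into the subject in order to estimate these colengths.
That estimate requires volumes of factorial size, while Theorem 0.1 needs
only exponential size. In dimension three the local inequalities are
established separately for each type of singularity; see \cite{CCO} for
recent results.\vspace{0.1cm}

The idea of applying Nadel vanishing to the doubled mobile boundary comes
from \cite{dF13,Zh}. The Castelnuovo--Mumford regularity of multiplier
ideals was used to bound thresholds of superrigid varieties in \cite{SZ}.
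Lemma 2.1 is a form of an inequality of de Fernex and Musta\c{t}\u{a}
\cite{dFM}. Hypertangent divisors are due to Pukhlikov, see
\cite[Chapter 3]{Pukh13}.

\section{Proof of birational superrigidity}

In this section we prove Theorem 0.1. Subsection 1.1 lists the known
results that we need. In Subsections 1.2 and 1.3 we obtain the main
estimate. It is applied to non-singular points in Subsection 1.4 and to
singular points in Subsection 1.5.\vspace{0.3cm}

{\bf 1.1. Known facts.} For multiplier ideals, Nadel vanishing and
regularity we refer to \cite{Laz}. We also use the following
results.\vspace{0.1cm}

(F1) \cite{dFEM} Let $x$ be a non-singular point of a variety of dimension
$N$ and $\fa$ an $\fm_x$-primary ideal. Then both $e(\fa)$ and
$N!\dim(\OO_x/\fa)$ are at least $(N/\lct_x(\fa))^N$.\vspace{0.1cm}

(F2) At a log terminal point $x$, for non-zero ideals
$\fa,\fa'\subset\fm_x$ we have
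$$
\lct_x(\fa+\fa')\leqslant\lct_x(\fa)+\lct_x(\fa').
$$
This follows at once from Takagi's formula \cite{Ta}
$$
\JJ((\fa+\fa')^c)=\sum_{\beta+\beta'=c}\JJ(\fa^{\beta}\fa'^{\beta'}),
$$
valid on normal ${\mathbb Q}$-Gorenstein varieties.\vspace{0.1cm}

(F3) \cite[Proposition 2.1]{Su}, extending \cite[Proposition 5]{Pukh02b}.
Let $Z\sim mH^r$ be an effective cycle of codimension $r$ on $V$, and
assume that $rk+\dim\Sing V+1<M+k$. Then $\mult_BZ\leqslant m$ for every
closed subvariety $B\subset V$ of dimension at least $rk$ that does not
meet $\Sing V$.\vspace{0.1cm}

(F4) \cite[XI, 3.14]{SGA2} If the singular locus of a projective complete
intersection of dimension at least 3 has codimension at least 4, then its
homogeneous coordinate ring is factorial.\vspace{0.1cm}

Until the end of Subsection 1.4 we assume that $V$ is log
terminal.\vspace{0.3cm}

{\bf 1.2. Regularity of multiplier ideals.} An ideal sheaf $\fa$ on $V$ is
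{\it generated in degree} $m\geqslant1$ if $\fa(m)$ is globally generated.
For an integer $0\leqslant t<M$ and a valuation $v$ set
$$
\varepsilon_t(v)=\sup\frac{v(\fa)}{m}.
$$
The supremum is taken over all $m$ and all ideals $\fa$ generated in degree
$m$ whose zero set has dimension at most $t$. This number is non-negative.
It is finite, being at most the pseudoeffective threshold of $H$ with
respect to $v$.\vspace{0.1cm}

{\bf Proposition 1.1.} {\it Let $\Gamma$ be a boundary and $c>0$. Assume
that $(V,c\Gamma)$ is log canonical outside a closed set $S$ of dimension
at most $t$. Then for every valuation $v$}
\begin{equation}\label{eq:reg}
c\,v(\Gamma)\leqslant A(v)+(c+t)\,\varepsilon_t(v).
\end{equation}

{\bf Proof.} Fix an integer $j>c$, rational numbers $0<c'<c$ and
$0<\beta<j-c$, and an ideal $\fa$ generated in degree $m$ whose zero set
has dimension at most $t$. Consider the multiplier ideal
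$$
\JJ=\JJ\bigl(V,\fb^{c'/n}\cdot\fa^{\beta/m}\bigr).
$$
Since $V$ is log terminal, the pair $(V,c'\Gamma)$ is Kawamata log terminal
outside $S$. Hence the subscheme $W\subset V$ defined by $\JJ$ has
dimension at most $t$.

For $p\geqslant j-1$ the class $pH-K_V-(c'+\beta)H$ is ample. By Nadel
vanishing, $H^i(V,\JJ(p))=0$ for $i>0$. For such $p$ we also have
$H^i(V,\OO_V(p))=0$ for $i>0$, and $V$ is projectively normal. Therefore,
for $p\geqslant j-1$ the map
$$
H^0(\PP,\OO_{\PP}(p))\to H^0(W,\OO_W(p))
$$
is surjective, and $H^i(W,\OO_W(p))=0$ for $i>0$.

Let ${\cal I}$ be the ideal sheaf of $W$ in $\PP$. We claim that
$H^i(\PP,{\cal I}(j+t-i))=0$ for all $i\geqslant1$. Note that
$H^i(\PP,\OO_{\PP}(j+t-i))=0$ for all $i\geqslant1$. If $i\leqslant t+1$,
then $j+t-i\geqslant j-1$ and the claim follows from the previous
paragraph. If $i\geqslant t+2$, it follows from the inequality
$i-1>\dim W$.

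Thus ${\cal I}$ is $(j+t)$-regular, and so $\JJ$ is generated in degree
$j+t$. By the definitions of $\varepsilon_t(v)$ and of the multiplier
ideal,
$$
(j+t)\,\varepsilon_t(v)\geqslant v(\JJ)>
c'v(\Gamma)+\beta\,\frac{v(\fa)}{m}-A(v).
$$
Letting $c'\to c$, $\beta\to j-c$ and $v(\fa)/m\to\varepsilon_t(v)$, we
obtain (\ref{eq:reg}). Q.E.D.\vspace{0.3cm}

{\bf 1.3. The role of the normalized volume.}\vspace{0.1cm}

{\bf Lemma 1.1.} {\it Let $B$ be the centre of a valuation $v$ on $V$.
Assume that $\kappa(x)\geqslant\kappa>t$ for a general point $x\in B$.
Then
$$
\varepsilon_t(v)\leqslant\frac{A(v)}{\kappa-t}.
$$
If, moreover, $\dim B\leqslant t$, then $A(v)\geqslant\kappa-t$.}
\vspace{0.1cm}

{\bf Proof.} Suppose that an ideal $\fa'$ is generated in degree $m$ and has
$x$ as an isolated zero. Then $x$ is an isolated common zero of $M$ general
sections of $\fa'(m)$, and B\'ezout's theorem gives
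\begin{equation}\label{eq:bez}
e(\fa'\OO_{x,V})\leqslant m^Md.
\end{equation}
Consequently, $\lct_x(\fa')\geqslant\kappa/m$.

Now let $\fa$ be as in the definition of $\varepsilon_t(v)$, with
$v(\fa)>0$. Take general linear forms $h_1,\dots,h_t$ vanishing at $x$, and
apply the above to $\fa'=\fa+(h_1^m,\dots,h_t^m)$. Since
$\lct_x(h_i^m)\leqslant1/m$, by (F2) we get
$$
\frac{\kappa}{m}\leqslant\lct_x(\fa)+\frac tm\leqslant
\frac{A(v)}{v(\fa)}+\frac tm.
$$
This proves the first claim.

For the second one, note that $B$ is non-singular at $x$. Hence $\fm_x$ is
generated by the ideal $I_B$ of $B$ and $\dim B$ linear forms. As
$v(I_B)\geqslant1$, (F2) gives
$$
\kappa\leqslant\lct_x(\fm_x)\leqslant\lct_x(I_B)+\dim B\leqslant A(v)+t.
$$
Q.E.D.\vspace{0.1cm}

Under the assumptions of Proposition 1.1 and Lemma 1.1 we obtain the main
estimate
\begin{equation}\label{eq:main}
v(\Gamma)\leqslant\frac{\kappa/c+1}{\kappa-t}\,A(v).
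\end{equation}
\vspace{0.1cm}

{\bf 1.4. Non-singular points.} Let $\sigma\geqslant0$ be an integer with
$\dim\Sing V\leqslant\sigma$. Set
$$
s=2k+\sigma,\qquad\theta=\frac{M}{d^{1/M}}.
$$
By (F1), $\kappa(x)=\theta$ at every non-singular point $x$. Assume that
$\theta\geqslant2s+4$, and set
$$
c_0=\frac{2(\theta-s)}{\theta+2}>1,\qquad
\lambda=\frac{2(\theta-s)}{\theta-2s-2}>2.
$$
Then $1/c_0+1/\lambda=1$.\vspace{0.1cm}

{\bf Proposition 1.2.} {\it For every boundary $\Gamma$ the pair
$(V,\frac{c_0}{2}\Gamma)$ is log canonical outside $\Sing V$. If $\Gamma$ is
mobile, then $(V,c_0\Gamma)$ is log canonical outside $\Sing V$, and the
centre of every maximal singularity of $\Gamma$ lies in $\Sing V$.}
\vspace{0.1cm}

{\bf Proof.} Let $\Gamma=\frac1n\Sigma$ and let $D_1,D_2\in\Sigma$ be
general. For the first claim take $r=1$ and $Z=D_1$. For the mobile case
take $r=2$ and let $Z=(D_1\circ D_2)$ be the cycle of the scheme-theoretic
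intersection. Let $S$ be the union of $\Sing V$ and the set of non-singular
points $x$ with $\mult_xZ>n^r$. This set is closed.

We have $\dim S\leqslant s$. Indeed, otherwise its section by $\sigma+1$
general hyperplanes would contain a subvariety of dimension at least $2k$
missing $\Sing V$, contrary to (F3).

The pair $(V,r\Gamma)$ is log canonical at every point $x\notin S$. For
$r=1$ this follows from $\mult_xD_1\leqslant n$. For $r=2$ restrict $\fb$ to
a general germ of a surface through $x$. The restriction has Samuel
multiplicity at most $\mult_xZ\leqslant n^2$. By (F1) its threshold is at
least $2/n$, and by inversion of adjunction $\lct_x(\fb)\geqslant2/n$.

Let the centre $B$ of a valuation $v$ meet the non-singular part of $V$. The
estimate (\ref{eq:main}) with $c=r$, $t=s$, $\kappa=\theta$ gives
$$
v(\Gamma)\leqslant\frac{\theta+r}{r(\theta-s)}A(v)\leqslant
\frac{2}{rc_0}A(v).
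$$
This proves both claims on log canonicity.

Finally, let $\Gamma$ be mobile and $v$ exceptional, so that
$A(v)\geqslant2$. If $B\not\subset S$, then
$v(\Gamma)\leqslant A(v)/2\leqslant A(v)-1$. If $B\subset S$, then
$A(v)\geqslant\theta-s$ by Lemma 1.1, and
$$
A(v)-v(\Gamma)\geqslant\frac{A(v)}{\lambda}\geqslant
\frac{\theta-2s-2}{2}\geqslant1.
$$
So $v$ is not a maximal singularity. Q.E.D.\vspace{0.3cm}

{\bf 1.5. Singular points.} We prove a more precise form of Theorem 0.1.
\vspace{0.1cm}

{\bf Theorem 1.1.} {\it Let $\dim\Sing V\leqslant\sigma$ and
$\theta\geqslant2s+4$.

{\rm (i)} If $\kappa(o)\geqslant(\sigma+1)\lambda$ for all $o\in\Sing V$,
then $V$ is factorial and K-stable.

{\rm (ii)} If $\kappa(o)\geqslant(\sigma+2)\lambda$ for all $o\in\Sing V$,
then, in addition, $V$ is terminal and birationally superrigid.}
\vspace{0.1cm}

{\bf Proof.} The variety $V$ is log terminal, since all its normalized
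volumes are positive. As $M\geqslant\theta\geqslant\sigma+4$, by (F4) it is
factorial and $\mathop{\rm Pic}V={\mathbb Z}H$. Set
$\kappa=(\sigma+i)\lambda$, where $i=1$ in part (i) and $i=2$ in part (ii).
Then
$$
\kappa/c_0=\kappa-\sigma-i.
$$
Let the centre of $v$ lie in $\Sing V$. By Proposition 1.2 we can apply
(\ref{eq:main}) with $t=\sigma$, taking $c=c_0/2$ for an arbitrary boundary
and $c=c_0$ for a mobile one. We get, respectively,
$$
v(\Gamma)\leqslant\Bigl(2-\frac{2i-1}{\kappa-\sigma}\Bigr)A(v),\qquad
v(\Gamma)\leqslant\Bigl(1-\frac{i-1}{\kappa-\sigma}\Bigr)A(v).
$$
Together with Proposition 1.2 and the inequality $c_0>1$, this verifies the
criterion of K-stability stated in Subsection 0.3.

Let $i=2$. By Lemma 1.1, $A(v)\geqslant\kappa-\sigma>1$. Hence $V$ is
terminal, and $v(\Gamma)\leqslant A(v)-1$ for every mobile $\Gamma$. In view
of Proposition 1.2, there are no maximal singularities. Q.E.D.\vspace{0.1cm}

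{\bf Remark 1.1.} By Liu's inequality \cite{Liu}, if $V$ is K-semistable,
then $\kappa(o)\geqslant M/(M+1)$ at every point. Part (i) is a partial
converse: for isolated singularities and $M/k\to\infty$, a lower bound for
$\kappa$ tending to 2 implies K-stability.\vspace{0.1cm}

{\bf Proof of Theorem 0.1.} By the inequality of arithmetic and geometric
means,
\begin{equation}\label{eq:deg}
d^{1/M}\leqslant(1+M/k)^{k/M},
\end{equation}
and the right hand side decreases as $M/k$ grows. For
$M\geqslant15s\geqslant30k$ we get $d^{1/M}\leqslant31^{1/30}<1.122$. Hence
$\theta>13s$. Since $s\geqslant2$, we have $\theta\geqslant2s+4$ and
$$
\lambda\leqslant\frac{24s}{11s-2}\leqslant\frac{12}{5}<\frac52.
$$
It remains to apply Theorem 1.1. Q.E.D.

\section{Volumes and Milnor numbers}

In this section we prove Theorem 0.2. In Subsection 2.1 we compare a
valuation on $V$ with its restriction to an affine space. In Subsection 2.2
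we deduce lower bounds for the normalized volume. Throughout, $o\in V$ is an
isolated singular point.\vspace{0.3cm}

{\bf 2.1. The Mather discrepancy.} For a valuation $v$ with centre $o$ set
$$
\widehat A(v)=A(v)+v(\Jac),\qquad
\vol(v)=\limsup_{p\to\infty}\frac{M!}{p^M}
\dim\bigl(\OO_{o,V}/\{g\,|\,v(g)\geqslant p\}\bigr).
$$
The first number is the Mather log discrepancy. For an $\fm$-primary ideal
$\fa$, all elements of $\fa^p$ have value at least $p\,v(\fa)$, so that
\begin{equation}\label{eq:vol}
v(\fa)^M\vol(v)\leqslant e(\fa).
\end{equation}

{\bf Lemma 2.1} (cf.\ \cite{dFM}). {\it The following inequalities hold:}
$$
\widehat A(v)\vol(v)^{1/M}\geqslant M,\qquad
\widehat A(v)\geqslant M\,v(\fm).
$$

{\bf Proof.} Take affine coordinates centred at $o$, and a maximal minor $g$
of the Jacobian matrix with $v(g)=v(\Jac)$. We may assume that it
corresponds to the last $k$ coordinates. By the residue formula,
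$$
dz_1\wedge\dots\wedge dz_M=\pm g\,\omega,
$$
where $\omega$ generates the canonical sheaf of $V$ near $o$. In particular,
the projection $(z_1,\dots,z_M)$ from $V$ to ${\mathbb C}^M$ is generically
finite.

The restriction $u$ of $v$ to ${\mathbb C}(z_1,\dots,z_M)$ has the form
$b\ord_F$, where $b$ is a positive integer and $F$ is a prime divisor over
the origin. By the ramification formula its log discrepancy
$A(u)=bA(\ord_F)$ equals $A(v)+v(g)=\widehat A(v)$.

The ideal $\{u\geqslant p\}$ has threshold at most $A(u)/p$. Its colength is
at most that of the ideal $\{v\geqslant p\}$, of which it is the contraction.
So the first inequality follows from (F1). The maximal ideal of the origin
has threshold $M$, and the value of $u$ on it is at least $v(\fm)$. This
gives the second inequality. Q.E.D.\vspace{0.3cm}

{\bf 2.2. Lower bounds for the normalized volume.}\vspace{0.1cm}

{\bf Proposition 2.1.} {\it Let $0<a<M$ be an integer. If
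$e(\Jac)\leqslant(M-a)^M$ or $\fm^{M-a}\subset\overline{\Jac}$, then the
point $o$ is log terminal and $\hvol(o)\geqslant a^M$. In particular, this
holds for an ordinary singular point with $a(o)=a$.}\vspace{0.1cm}

{\bf Proof.} Let $v$ have centre $o$. In the first case, Lemma 2.1 and
(\ref{eq:vol}) give
$$
A(v)\vol(v)^{1/M}\geqslant M-e(\Jac)^{1/M}\geqslant a.
$$
In the second case,
$v(\Jac)\leqslant(M-a)v(\fm)\leqslant(1-a/M)\widehat A(v)$. Hence
$A(v)\geqslant a\widehat A(v)/M$, and again $A(v)\vol(v)^{1/M}\geqslant a$.

In particular $A(v)>0$, so $o$ is log terminal. The threshold of an
$\fm$-primary ideal $\fa$ is computed by some valuation $v$ with centre $o$.
By (\ref{eq:vol}),
$$
\lct_o(\fa)^Me(\fa)\geqslant A(v)^M\vol(v)\geqslant a^M.
$$

At an ordinary point the maximal minors of the Jacobian matrix of the
initial forms have degree $\sum(\xi_i-1)=M-a(o)$ and no common zeros on $Q$.
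So $\Jac$ and $\fm^{M-a(o)}$ generate the same ideal on the blow up of $o$,
and therefore have the same integral closure. Q.E.D.\vspace{0.1cm}

{\bf Proof of Theorem 0.2.} In the cases (i) and (ii), Proposition 2.1 gives
$\hvol(o)\geqslant6^M$. This exceeds $5^Md$, because $d^{1/M}<1.122$.

For a hypersurface, Teissier's formula \cite{Te} states that
$e(\Jac)=\mu(o)+\mu'(o)$, where $\mu'(o)\leqslant\mu(o)$ is the Milnor
number of a general hyperplane section through $o$. Since
$2(M-7)^M\leqslant(M-6)^M$, the condition (iii) implies (i). Now apply
Theorem 0.1 with $\sigma=0$. Q.E.D.

\section{Ordinary singular points}

In this section we prove Theorem 0.3. In Subsection 3.1 we reduce the
problem to three types of valuations. Two of them are excluded in Subsection
3.2 and the last one in Subsection 3.3.\vspace{0.3cm}

{\bf 3.1. The three remaining cases.} We use the notation of Subsection 1.4
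with $\sigma=0$ and $s=2k$. By (\ref{eq:deg}) and the assumption
$M\geqslant60k$,
$$
d^{1/M}\leqslant61^{1/60}<1.071,\qquad\theta>56k,\qquad
\lambda\leqslant\frac{108k}{52k-2}\leqslant2.16.
$$
By Proposition 2.1, $\kappa(o)\geqslant3/1.071>\lambda$ at every singular
point. So $V$ is factorial and K-stable by Theorem 1.1 (i). It is terminal,
because the blow ups of the singular points resolve $V$ and have positive
discrepancies.

Assume that a mobile boundary $\Gamma=\frac1n\Sigma$ has a maximal
singularity $v$. By Proposition 1.2 its centre is a singular point $o$. Set
$a=a(o)$. Let $V^+\to V$ be the blow up of $o$, with exceptional divisor $Q$,
and let $\Gamma^+$ be the strict transform of $\Gamma$. With
$\nu=\ord_Q\Gamma$ we have
$$
K_{V^+}=-H+(a-1)Q,\qquad\Gamma^+\equiv H-\nu Q.
$$

{\bf Proposition 3.1.} {\it One of the following cases occurs:

{\rm (1)} $a=4$ and $\nu>3$;

{\rm (2)} $a=3$ and $\nu+\mult_B\Gamma^+>3$ for some prime divisor $B$ of the
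variety $Q$;

{\rm (3)} $a=3$ and $\nu>2$.}\vspace{0.1cm}

{\bf Proof.} Set $b=v(\fm)=v(Q)\geqslant1$. Then $A(v)=ab+j$, where $j$ is the
log discrepancy of $v$ with respect to the pair $(V^+,Q)$. Both $V^+$ and $Q$
are non-singular along $Q$. Hence $j$ is a non-negative integer, and $j=0$
only for $v=\ord_Q$.

We saw in Subsection 2.2 that $v(\Jac)=(M-a)b$, so that
$\widehat A(v)=Mb+j$. By (\ref{eq:bez}), (\ref{eq:vol}) and Lemma 2.1,
$$
\varepsilon_0(v)\leqslant\Bigl(\frac{d}{\vol(v)}\Bigr)^{1/M}\leqslant
d^{1/M}\Bigl(b+\frac jM\Bigr)\leqslant1.071\,b+0.018\,j.
$$
Propositions 1.1 and 1.2 give
$$
A(v)-1<v(\Gamma)\leqslant A(v)/c_0+\varepsilon_0(v).
$$
As $1-1/c_0=1/\lambda>0.46$, it follows that
$$
(0.46\,a-1.071)\,b+0.442\,j<1.
$$
For $a\geqslant5$ there are no solutions. For $a=4$ we must have $j=0$, which
is case (1). For $a=3$ either $j=0$, which is case (3), or $b=j=1$.

In the latter case $v$ has log discrepancy $b+j=2$ with respect to $V^+$, and
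its centre $B\subset Q$ lies in the non-singular part of $V^+$. Hence $B$ has
codimension 2 in $V^+$ and $v$ is the multiplicity along $B$. As $A(v)=4$,
this is case (2). Q.E.D.\vspace{0.3cm}

{\bf 3.2. Lines through the singular point.} We exclude the cases (1) and
(2). The lines on $V$ through $o$ correspond to the common zeros of all forms
$q_{i,j}$. These zeros are cut out on $Q$ by $a$ equations. So in case (1) the
lines through $o$ sweep out a set of dimension at least $M-4$. In case (2) the
same is true for the lines corresponding to points of $B$.

In the proof of Proposition 1.2 we saw that $(V,2\Gamma)$ is log canonical
outside a set $S$ of dimension at most $2k<M-4$. Choose one of the above lines
that is not contained in $S$, and let $L\subset V^+$ be its strict transform.
Then $H\cdot L=Q\cdot L=1$.

The system $|H-Q|$ defines the projection $\psi\colon V^+\to\PP^{M+k-1}$. Its
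fibres have dimension at most 1, and $L$ is one of them. The class $H$ is
$\psi$-ample and $H-Q$ is a pull back. Therefore, a rational combination of
$H$ and $Q$ is $\psi$-ample as soon as its degree on $L$ is positive.

Let $\Delta=c\,\Gamma^++\beta Q$, where $0<c<2$ and $0\leqslant\beta<1$ are
rational, and let $\JJ=\JJ(V^+,\Delta)$. This ideal is trivial at a general
point of $L$, so that $\JJ\cdot\OO_L\cong\OO_L(-r)$ for some $r\geqslant0$.
\vspace{0.1cm}

{\bf Lemma 3.1.} {\it The following inequality holds:}
$$
(K_{V^+}+\Delta)\cdot L\geqslant r-2.
$$

{\bf Proof.} Otherwise $(r-2)H-K_{V^+}-\Delta$ is $\psi$-ample, and the
relative form of Nadel vanishing gives $R^1\psi_*\JJ((r-2)H)=0$. The functor
$R^1\psi_*$ is right exact on coherent sheaves, since the fibres of $\psi$
have dimension at most 1. But $\JJ((r-2)H)$ surjects onto $\OO_L(-2)$, whose
first cohomology is non-zero. Q.E.D.\vspace{0.1cm}

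In case (1) take $\beta=0$. The lemma gives $2+c(1-\nu)\geqslant-2$. Letting
$c\to2$, we get $\nu\leqslant3$, a contradiction.

In case (2) set $\nu'=\mult_B\Gamma^+$ and choose $\beta$ so that
$p=c\nu'+\beta$ is an integer. The blow up of $B$ has discrepancy 1, so the
sections of $\JJ$ vanish to order at least $p-1$ at a general point of $B$.
Then they do so at every point of $B$, in particular at the point $L\cap Q$.
Hence $r\geqslant p-1$, and the lemma gives
$$
1+c(1-\nu)+(p-c\nu')\geqslant p-3.
$$
Letting $c\to2$, we get $\nu+\nu'\leqslant3$, again a contradiction.
\vspace{0.3cm}

{\bf 3.3. Hypertangent divisors.} It remains to exclude case (3), where $a=3$
and $\nu>2$. Write $q_i=q_{i,\xi_i}$ and $\xi=\xi_1\cdots\xi_k=\mult_oV$. For
$\xi_i\leqslant p<d_i$, the truncation
$$
f_{i,p}=q_{i,\xi_i}+\dots+q_{i,p}
$$
has degree at most $p$, and its restriction to $V$ lies in $\fm^{p+1}$. There
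are $a=3$ such pairs $(i,p)$. The product of their three {\it slopes}
$(p+1)/p$ is $d/\xi$. Let $N_p$ be the number of pairs with a given $p$, and
let $N_0=0$. Then $\sum N_p=3$ and
\begin{equation}\label{eq:N}
N_p-N_{p-1}=\sharp\{i\,|\,\xi_i=p\}-\sharp\{i\,|\,d_i=p\}.
\end{equation}

For general $D_1,D_2\in\Sigma$ the cycle $(D_1\circ D_2)$ has degree $n^2d$
and multiplicity at least $n^2\nu^2\xi$ at $o$. So it has an irreducible
component $Y$ with
$$
\frac{\mult_oY}{\deg Y}>\frac{4\xi}{d}.
$$
The left hand side is at most 1, so $d/\xi>4$. Since $(3/2)^3<4$, we have
$N_1\geqslant1$. We number the equations so that $\xi_1=1$.\vspace{0.1cm}

{\bf Lemma 3.2.} {\it The homogeneous ideal $I$ of $Y\subset\PP$ contains all
forms $q_{i,j}$. It is generated by a regular sequence
$f_1,\dots,f_k,q_1,g$ for some form $g$. The forms $q_1,\dots,q_k$ are part of
a minimal system of generators of $I$.}\vspace{0.1cm}

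{\bf Proof.} Suppose that some $f_{i,p}$ does not vanish on $Y$. Viewed as a
form of degree $p$, it cuts out on $Y$ an effective cycle of degree $p\deg Y$
and multiplicity at least $(p+1)\mult_oY$ at $o$. The two other slopes are at
most 2, so
$$
\frac{\mult_oY}{\deg Y}\leqslant\frac{p}{p+1}\leqslant\frac{4\xi}{d},
$$
contrary to the choice of $Y$. Thus all truncations vanish on $Y$, and hence
so do all $q_{i,j}$.

Consider the hyperplane section $T=V\cap\{q_1=0\}$. Its singular locus has
dimension at most 1. Otherwise it would contain a complete curve $C$ missing
$\Sing V$, and the differential of $q_1$ would define a non-zero map
$\OO_C(-1)\to\bigoplus\OO_C(-d_i)$, which is impossible. By (F4) the
coordinate ring of $T$ is factorial. So the ideal of the prime divisor
$Y\subset T$ is generated by one form $g$. This proves the second claim.

Denote the resulting generators of $I$ by $g_1,\dots,g_{k+2}$. If the last
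claim fails, then a non-trivial linear combination $q$ of forms $q_i$ of the
same degree can be written as $q=\sum h_jg_j$, where the non-zero $h_j$ are
forms of positive degree. Restrict this identity to the hyperplane at infinity
$\PP^{M+k-1}$ of our affine chart; the forms $q_i$ do not change. There are at
most $3k+4\leqslant M+k-1$ forms $q_i,h_j,g_j$, so they have a common zero in
that hyperplane. It is a point of $Q$ where $dq=0$. This contradicts the
non-singularity of $Q$. Q.E.D.\vspace{0.1cm}

Set $\delta_p=1$ if $\deg g=p$, and $\delta_p=0$ otherwise. By Lemma 3.2, the
number of indices with $\xi_i=p$ is at most the number of forms of degree $p$
among $f_1,\dots,f_k,q_1,g$. In view of (\ref{eq:N}), this means that
$$
N_1\leqslant1+\delta_1,\qquad
N_p\leqslant N_{p-1}+\delta_p\quad(p\geqslant2).
$$
If $N_1=1$ and $N_2\leqslant1$, then
$d/\xi\leqslant2\cdot\frac32\cdot\frac43=4$, which is false. So only two
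possibilities remain:
$$
(N_1,N_2,\deg g)=(2,1,1)\quad\mbox{or}\quad(1,2,2).
$$
In both of them $d/\xi\leqslant6$, and the linear forms in $I$ are spanned by
the $N_1$ linear forms among the $q_i$. Also, in both of them the number of
minimal generators of $I$ of degree 2 is
$$
\sharp\{i\,|\,d_i=2\}+\delta_2=
\sharp\{i\,|\,\xi_i=2\}+N_1-N_2+\delta_2=
\sharp\{i\,|\,\xi_i\leqslant2\}-1.
$$
Therefore, the quadratic forms $q_{i,2}\in I$ with $\xi_i\leqslant2$ satisfy a
non-trivial relation
$$
\sum_{\xi_i=1}\gamma_iq_{i,2}+\sum_{\xi_i=2}\gamma_iq_i=\sum_{\xi_i=1}h_iq_i,
$$
where $\gamma_i\in{\mathbb C}$ and the $h_i$ are linear forms. Restricting to
the hyperplane at infinity, we may assume that the $h_i$ involve only
$z_1,\dots,z_{M+k}$. By the last claim of Lemma 3.2, $\gamma_i\neq0$ for some
$i$ with $\xi_i=1$.

On $V$ we have $q_i\in\fm^{\xi_i+1}$ for all $i$, and
$q_i+q_{i,2}\in\fm^3$ if $\xi_i=1$. So the relation shows that the non-zero
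linear form
$$
h=\sum_{\xi_i=1}\gamma_iq_i
$$
lies in $\fm^3\subset\OO_{o,V}$. A general divisor of the mobile system
$\Sigma$ meets the hyperplane section $\{h=0\}$ properly. Their intersection
is an effective cycle of degree $nd$, and its multiplicity at $o$ is at least
$$
3n\nu\xi>6n\xi\geqslant nd.
$$
This is impossible, so case (3) does not occur.

Q.E.D. for Theorem 0.3.

\end{document}
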